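\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\QD}{Q^{(D)}}
\newcommand{\QN}{Q^{(N)}}
\newcommand{\Qe}{Q_{\mathrm e}}
\newcommand{\QDe}{Q^{(D)}_{\mathrm e}}
\newcommand{\QNe}{Q^{(N)}_{\mathrm e}}
\newcommand{\qDN}{q^{DN}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hb}{\partial_h X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the boundary representation]{A short proof of the
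boundary representation of Dirichlet forms on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Lenz, Schmidt and Schwarz represented the Dirichlet forms between the
Dirichlet and the Neumann form of a transient graph by forms on the Royden
boundary. We give a short proof of their theorem in full generality. Its
central step is reduced to the fact that the tails of a convergent series tend
to zero.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the description of Markovian Laplacians by boundary
conditions. For elliptic operators on smooth bounded domains such a description
is due to Posilicano \cite{Pos14}. For infinite weighted graphs it is the main
theorem of Keller, Lenz, Schmidt and Schwarz \cite{KLSS19}, and our purpose is
to prove that theorem by simpler means.

Let us outline the statement, leaving the definitions to the sections below.
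The energy $\Qt$ of a graph has a minimal and a maximal closed realization on
$\ell^2(X,m)$, called $\QD$ and $\QN$. According to the theorem, a Dirichlet
form $Q$ with $\QD\geq Q\geq\QN$ can be written as
\[
 Q(f)=\QN(f)+(q-\qDN)(\Tr f).
\]
Here $\Tr f$ is the boundary value of $f$, the form $q$ is a Dirichlet form in
the wide sense on the harmonic part of the Royden boundary, $\qDN$ is the
Dirichlet-to-Neumann form, and $q-\qDN$ is nonnegative and Markovian.
Conversely, each such $q$ produces a Dirichlet form between $\QD$ and $\QN$.
For finite $m$ the correspondence is bijective.

The main difficulty is to show that $E=Q-\QN$ is Markovian. In
\cite[Section~3.3]{KLSS19} this takes seven lemmas, based on \cite{Sch16}. The
form $Q$ is localized by cut-off functions, approximated through its resolvent
by the forms of auxiliary graphs, and split into a main part and a killing
part, which are treated separately. A Banach--Saks argument then carries the
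result to the extended space.

We argue as follows. Write $f=u+v$ with $u=(0\vee f)\wedge1$, and let $v_K$
arise from $v$ by setting it to zero on a finite set $K$. The form $E$ does not
see this change, and the Markov property of $Q$ gives $Q(u,v_K)\geq0$. So, with
$\cL$ the formal Laplacian,
\[
 E(u,v)=E(u,v_K)\geq-\Qt(u,v_K)=-\sum_{x\notin K}v(x)\cL u(x).
\]
The last sum is the tail of a convergent series. Hence $E(u,v)\geq0$ and
therefore $E(u)\leq E(f)$. To reach all normal contractions, and the extended
space at the same time, it is enough to note that $E+\varepsilon\QN$ is closed
for $\varepsilon>0$.

The construction of $\Tr$ is shortened as well: its continuity follows by
testing the Green function against a single function. From the theory of
Dirichlet forms we take two textbook theorems, stated as (D1) and (D2) below.
No result of \cite{KLSS19} is assumed.

\smallskip

We add some comments on earlier work and on the origin of the ideas.

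\begin{itemize}
\item Boundary forms for symmetric Markov chains go back to Silverstein
\cite{Sil74}, and a general probabilistic theory of traces is found in
\cite{CF12}. Our framework is that of \cite{KLSS19}. The deduction of the main
result in Section~\ref{sec:proof} follows the same plan as there, in condensed
form. Our contribution lies in the proofs of Theorems~\ref{thm:trace}
and~\ref{thm:difference}.

\item The inequality $Q(u,f-u)\geq0$ is a familiar way to express the Markov
property, see Ouhabaz \cite{Ouh96}. The closest relative of our cut-off
argument that we know is in \cite[Section~2]{KLSSW23}. There, cut-off functions
and the contraction $|\cdot|$ show that a difference of two forms is local when
the semigroups are sandwiched.

\item The trace inequality is due to Kasue \cite{Kas10} for the Kuramochi
boundary and was transferred to the Royden boundary in \cite{KLSS19}. We derive
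it from the discrete Picone identity, a standard tool for Hardy and trace
inequalities, compare \cite{FS08}.

\item The third part of the survey \cite{KLS26} treats a specialized variant of
the theorem, which uses the boundary of the graph $(b,c+m)$. We prove the
original statement. Our detailed comparison of proofs refers to \cite{KLSS19};
we have not carried out such a comparison for that variant.
\end{itemize}

Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:trace} constructs
the trace map, and Section~\ref{sec:forms} contains the main result and its
proof. The appendix supplies proofs of the classical potential theory we use.

\section{Graphs, Dirichlet forms and the Royden boundary}\label{sec:setting}

\subsection{Graphs and forms}

Throughout, $X$ is a countably infinite set and $(b,c)$ is a connected graph
over $X$. Thus $c\colon X\to[0,\infty)$ is arbitrary,
$b\colon X\times X\to[0,\infty)$ is symmetric with $b(x,x)=0$ and
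$\sum_yb(x,y)<\infty$, and any two vertices are joined by a path along which
$b>0$. All functions are real-valued. With $\nabla_{xy}f=f(x)-f(y)$, the
\emph{energy form} is
\[
 \Qt(f,k)=\frac12\sum_{x,y\in X}b(x,y)\,\nabla_{xy}f\,\nabla_{xy}k
          +\sum_{x\in X}c(x)f(x)k(x),
\]
defined on the space $\Dt$ of all $f$ with $\Qt(f):=\Qt(f,f)<\infty$. This
space contains the finitely supported functions $C_c(X)$. For $f\in\Dt$ we set
\[
 \cL f(x)=\Qt(f,1_x)=\sum_{y\in X}b(x,y)\nabla_{xy}f+c(x)f(x)
\]
and call $f$ \emph{harmonic} if $\cL f=0$. Fix $o\in X$ and equip $\Dt$ with
the norm given by $\|f\|_o^2=\Qt(f)+f(o)^2$. Summing along paths shows that all
point evaluations are continuous. So the topology does not depend on $o$, and
$\Dt$ is a Hilbert space by Fatou's lemma. The closure of $C_c(X)$ in $\Dt$ is
denoted by $D_0$.

A nonnegative quadratic form $Q$ is given the value $\infty$ outside its domain
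$D(Q)$, and inequalities between forms are understood pointwise. A \emph{normal
contraction} is a $1$-Lipschitz map $C\colon\IR\to\IR$ with $C(0)=0$, and $Q$
is \emph{Markovian} if $Q(C\circ f)\leq Q(f)$ for all such $C$ and all $f$. A
closed (equivalently, lower semicontinuous) Markovian form on an $L^2$-space is
a \emph{Dirichlet form in the wide sense}. It is a \emph{Dirichlet form} if its
domain is dense. We abbreviate $f^{(n)}=(f\wedge n)\vee(-n)$.

Let $m\colon X\to(0,\infty)$, viewed as a measure. The restrictions of $\Qt$ to
$\Dt\cap\ell^2(X,m)$ and to the form norm closure of $C_c(X)$ in this space are
the usual Dirichlet forms $\QN$ and $\QD$, respectively. We study the class
\[
 \cD(X)=\{Q\text{ Dirichlet form on }\ell^2(X,m):\QD\geq Q\geq\QN\}.
\]
Each of its members agrees with $\Qt$ on $C_c(X)$.

Given a Dirichlet form $Q$ on $\ell^2(X,m)$, an \emph{approximating sequence}
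for $f\colon X\to\IR$ is a $Q$-Cauchy sequence $(f_n)$ in $D(Q)$ with
$f_n\to f$ pointwise. The \emph{extended form} $\Qe$ is defined by
$\Qe(f)=\lim_nQ(f_n)$ on the space of all $f$ that have such a sequence. We use
the following two facts.

\begin{itemize}
\item[(D1)] A densely defined closed form $Q$ on $\ell^2(X,m)$ with
$Q((0\vee f)\wedge1)\leq Q(f)$ for all $f\in D(Q)$ is a Dirichlet form
\cite[Theorem~1.4.1]{FOT11}.
\item[(D2)] If $Q$ is a Dirichlet form on $\ell^2(X,m)$, then $\Qe$ is well
defined and Markovian, and $D(Q)=D(\Qe)\cap\ell^2(X,m)$
\cite[Theorem~1.1.5]{CF12}.
\end{itemize}

\begin{lemma}[The extended space]\label{lem:extended}
Let $Q\in\cD(X)$.
\begin{itemize}
\item[(a)] Approximating sequences converge in $\Dt$, and
$D_0\subseteq D(\Qe)\subseteq D(\QNe)\subseteq\Dt$.
\item[(b)] The form $E:=\Qe-\Qt$ with domain $D(\Qe)$ is nonnegative, and
$E(f,k)=0$ for $f\in D(\Qe)$ and $k\in D_0$. If $Q=\QD$ or $Q=\QN$, then $E$
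vanishes on its domain.
\item[(c)] The space $D(\Qe)$ is complete in the norm $(\Qe(f)+f(o)^2)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(f_n)$ be an approximating sequence for $f$. Since $Q\geq\QN$, it is one
with respect to $\QN$ as well, and it is Cauchy in $\Dt$. So $f_n\to f$ in
$\Dt$ and $E(f)=\lim_n(Q-\Qt)(f_n)\geq0$, with equality for $\QD$ and $\QN$. If
$k\in D_0$, then a sequence in $C_c(X)$ converging to $k$ in $\Dt$ is an
approximating sequence. Hence $k\in D(\Qe)$ and $E(k)=0$, and the
Cauchy--Schwarz inequality for $E$ gives $E(f,k)=0$. This proves (a) and (b).

As $\Qe(f-f_n)=\lim_jQ(f_j-f_n)\to0$, approximating sequences converge in the
norm of (c). In particular, $D(Q)$ is dense. A Cauchy sequence from this dense
subspace is Cauchy in $\Dt$, so it converges pointwise and is an approximating
sequence. This proves (c).
\end{proof}

\subsection{Transience and harmonic measures}

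The graph is \emph{transient} if $0$ is the only $f\in D_0$ with $\Qt(f)=0$.
Let $B$ be the algebra $\Dt\cap\ell^\infty(X)$. The \emph{Royden
compactification} $R$ is the compact Hausdorff space, containing $X$ as a dense
open subset, to which the functions in $B$ extend continuously and whose points
they separate. We identify these functions with their extensions. The
\emph{harmonic boundary} is the compact set
\[
 \hb=\{z\in R: f(z)=0\text{ for all }f\in D_0\cap B\}\subseteq R\setminus X,
\]
and we write $\gamma f=f|_{\hb}$ for $f\in B$. The functions in $B$ have at
most one common zero. Let $Y$ be $\hb$ with this point, if there is one,
removed.

The next proposition is classical, see \cite{Soa94} for $c=0$. A proof for
general $c$ is given in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:classical}
Let $(b,c)$ be transient with $\hb\neq\emptyset$.
\begin{itemize}
\item[(a)] \emph{(Royden decomposition)} Each $f\in\Dt$ is in a unique way a
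sum $f=f_0+f_h$ with $f_0\in D_0$ and $f_h$ harmonic. The map $f\mapsto f_h$ is
linear and continuous on $\Dt$, and $\Qt(f)=\Qt(f_0)+\Qt(f_h)$.
\item[(b)] \emph{(Green function)} There is $g\in D_0$ with $g(o)>0$ and
$0\leq g\leq g(o)$ such that $\Qt(g,f)=f_0(o)$ for all $f\in\Dt$.
\item[(c)] \emph{(Harmonic measures)} For $x\in X$ there is a unique finite
regular Borel measure $\mu_x$ on $\hb$, concentrated on $Y$, such that
$f_h(x)=\int\gamma f\,d\mu_x$ for all $f\in B$. It has mass at most $1$, and
for every $y\in X$ it is bounded by a multiple of $\mu_y$.
\end{itemize}
\end{proposition}

\section{The trace map}\label{sec:trace}

In this section we assign boundary values to all functions of finite energy.
From now on $(b,c)$ is transient with $\hb\neq\emptyset$, and $\mu$ is one of
the harmonic measures. Since $o$ was arbitrary, we may assume $\mu=\mu_o$. The
norm of $L^2(\mu)=L^2(\hb,\mu)$ is written $\|\cdot\|_\mu$. The \emph{harmonic
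extension} of $\varphi\in L^2(\mu)$ is
\[
 H_\varphi(x)=\int_{\hb}\varphi\,d\mu_x,\qquad x\in X.
\]
By Proposition~\ref{prop:classical}~(c), each $\varphi\mapsto H_\varphi(x)$ is
a well-defined continuous functional on $L^2(\mu)$, and
\begin{equation}\label{eq:H}
 |H_\varphi(o)|\leq\|\varphi\|_\mu,\qquad
 \|H_\varphi\|_\infty\leq\|\varphi\|_\infty.
\end{equation}

\begin{theorem}[The trace map]\label{thm:trace}
The map $\gamma$ extends uniquely from $B$ to a continuous linear map
$\Tr\colon\Dt\to L^2(\mu)$. For $f\in\Dt$ and every normal contraction $C$,
\[
 \Tr(C\circ f)=C\circ\Tr f,\qquad H_{\Tr f}=f_h,\qquad \Tr f_0=0.
\]
\end{theorem}

\begin{proof}
Let $f\in B$, let $g$ be the Green function and set $a=g(o)$. Put $w=2a-g\geq a$
and $F=f^2/w$. Then $F\in B$, because $(s,t)\mapsto s^2/(2a-t)$ is Lipschitz on
$[-\|f\|_\infty,\|f\|_\infty]\times[0,a]$ and vanishes at the origin. Using
$\nabla_{xy}g=-\nabla_{xy}w$ and multiplying out, we get Picone's identity
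\[
 (\nabla_{xy}f)^2+\nabla_{xy}g\,\nabla_{xy}F
 =w(x)w(y)\bigl(\nabla_{xy}(f/w)\bigr)^2\geq0.
\]
Moreover, $f^2+gF\geq0$ and $\gamma g=0$. So Proposition~\ref{prop:classical}
yields
\[
 0\leq\Qt(f)+\Qt(g,F)=\Qt(f)+F(o)-F_h(o)
  =\Qt(f)+\frac{f(o)^2}{a}-\frac{\|\gamma f\|_\mu^2}{2a}.
\]
Thus $\|\gamma f\|_\mu^2\leq2a\,\Qt(f)+2f(o)^2$ for $f\in B$.

Now let $f\in\Dt$. The functions $C\circ f^{(n)}\in B$ converge pointwise to
$C\circ f$ and satisfy $|\nabla_{xy}(C\circ f^{(n)})|\leq|\nabla_{xy}f|$ and
$|C\circ f^{(n)}|\leq|f|$. By dominated convergence they converge in $\Dt$.
Taking $C=\mathrm{id}$, we see that $B$ is dense, so $\Tr$ exists and is
unique. The first two identities hold for $f^{(n)}$ by the definitions of
$\gamma$ and $\mu_x$, and they pass to the limit by continuity. The third holds
since $\gamma$ vanishes on $C_c(X)$.
\end{proof}

\section{Dirichlet forms and their traces}\label{sec:forms}

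\begin{definition}[Trace of a form]
The \emph{trace} of $Q\in\cD(X)$ is the form on $L^2(\mu)$ given by
\[
 D(\Tr Q)=\Tr D(\Qe),\qquad \Tr Q(\varphi)=\Qe(H_\varphi).
\]
The \emph{Dirichlet-to-Neumann form} is $\qDN=\Tr\QN$.
\end{definition}

This makes sense because $H_{\Tr f}=f-f_0$ lies in $D(\Qe)$ whenever $f$ does.

\subsection{The main result}

Let $\cD(\partial X)$ be the set of all Dirichlet forms in the wide sense $q$
on $L^2(\mu)$ such that $q\geq\qDN$ and the form $q-\qDN$, with domain $D(q)$,
is Markovian. For such $q$ and $f\in\ell^2(X,m)$ set
\[
 Q_q(f)=\begin{cases}
 \Qt(f_0)+q(\Tr f)&\text{if }f\in D(\QN)\text{ and }\Tr f\in D(q),\\
 \infty&\text{otherwise.}
 \end{cases}
\]

\begin{theorem}[Keller, Lenz, Schmidt, Schwarz]\label{thm:main}
Let $(b,c)$ be a transient graph over $(X,m)$ with $\hb\neq\emptyset$, and fix
a harmonic measure $\mu$.
\begin{itemize}
\item[(a)] If $Q\in\cD(X)$, then $q:=\Tr Q\in\cD(\partial X)$ and $Q=Q_q$. With
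$q'=q-\qDN$, every $f\in D(Q)$ satisfies
\begin{align*}
 Q(f)&=\QDe(f_0)+q(\Tr f)=\Qt(f_0)+q(\Tr f),\\
 Q(f)&=\QN(f)+q'(\Tr f)=\Qt(f)+q'(\Tr f).
\end{align*}
\item[(b)] If $q\in\cD(\partial X)$, then $Q_q\in\cD(X)$. If in addition $m$ is
finite, then $\Tr Q_q=q$.
\end{itemize}
\end{theorem}

The identities $Q=Q_{\Tr Q}$ and $\Tr Q_q=q$ immediately give the following.

\begin{corollary}
The map $\Tr\colon\cD(X)\to\cD(\partial X)$ is injective. For finite $m$ it is
bijective.
\end{corollary}

\subsection{The difference with the Neumann form is Markovian}

We first prove the central step. It involves neither transience nor the
boundary.

\begin{theorem}\label{thm:difference}
For every $Q\in\cD(X)$ the form $E=\Qe-\Qt$ with domain $D(\Qe)$ is Markovian.
\end{theorem}

\begin{proof}
\emph{Step 1: The unit contraction.} Let $f\in D(Q)$, $u=(0\vee f)\wedge1$ and
$v=f-u$. Then $u,v\in D(Q)$, $0\leq u\leq1$, and
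\begin{equation}\label{eq:sign}
 u=1\text{ on }\{v>0\},\qquad u=0\text{ on }\{v<0\}.
\end{equation}
For finite $K\subseteq X$ let $v_K=v-1_Kv\in D(Q)$. We use \eqref{eq:sign}
twice.

First, it gives $(0\vee(u+tv_K))\wedge1=u$ for $t>0$. Hence
$Q(u)\leq Q(u+tv_K)$. Expanding, dividing by $t$ and letting $t\to0$, we find
$Q(u,v_K)\geq0$.

Second, it shows that $uv_K\geq0$ and that both terms on the right of
\[
 \nabla_{xy}u\,\nabla_{xy}v_K=v_K(x)\nabla_{xy}u+v_K(y)\nabla_{yx}u
\]
are nonnegative. We may therefore sum them separately, and the symmetry of $b$
yields
\[
 \Qt(u,v_K)=\sum_{x\in X\setminus K}v(x)\cL u(x),
\]
a series with nonnegative terms. The case $K=\emptyset$ shows that the series
over all of $X$ converges. So $\Qt(u,v_K)\to0$ as $K\uparrow X$.

Since $v-v_K\in C_c(X)$, Lemma~\ref{lem:extended}~(b) now gives
\[
 E(u,v)=E(u,v_K)=Q(u,v_K)-\Qt(u,v_K)\geq-\Qt(u,v_K)\longrightarrow0.
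\]
As $E(v)\geq0$, we conclude that $E(f)=E(u)+2E(u,v)+E(v)\geq E(u)$.

\emph{Step 2: All contractions on the extended space.} For $0<\varepsilon<1$
consider $Q^\varepsilon=E+\varepsilon\Qt$ with domain $D(Q)$. From
$\varepsilon Q\leq Q^\varepsilon\leq Q$ we see that $Q^\varepsilon$ is closed
and has the same approximating sequences as $Q$. By Step~1 and (D1) it is a
Dirichlet form. By Lemma~\ref{lem:extended}~(a) its extended form is
$E+\varepsilon\Qt$ on $D(\Qe)$, and this form is Markovian by (D2). Letting
$\varepsilon\to0$ proves the claim.
\end{proof}

\begin{remark}
The form $E$ need not be closed on $\ell^2(X,m)$, since it vanishes on the
dense subspace $C_c(X)$. This is why (D1) is applied to $Q^\varepsilon$ rather
than to $E$.
\end{remark}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the identities of Theorem~\ref{thm:trace} without further comment.

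(a): Let $f\in\Dt$. As $D_0\subseteq D(\Qe)$ and $\Tr f$ determines
$f_h=f-f_0$, we have $f\in D(\Qe)$ if and only if $\Tr f\in D(q)$. For such
$f$, Lemma~\ref{lem:extended} gives $E(f_h)=E(f)$ and
\begin{equation}\label{eq:q}
 q(\Tr f)=\Qe(f_h)=\Qt(f_h)+E(f),\qquad \qDN(\Tr f)=\Qt(f_h).
\end{equation}
Consequently $q\geq\qDN$, $q'(\Tr f)=E(f)$, and
\begin{equation}\label{eq:dec}
 \Qe(f)=\Qt(f)+q'(\Tr f)=\Qt(f_0)+q(\Tr f).
\end{equation}
Since $D(Q)=D(\Qe)\cap\ell^2(X,m)$ and $\QDe=\Qt$ on $D_0$, this proves $Q=Q_q$
and the stated formulas. It remains to see that $q$ and $q'$ are Markovian and
that $q$ is closed.

Let $\varphi\in D(q)$ and $h=H_\varphi$, so that $h\in D(\Qe)$ and
$\Tr h=\varphi$. For a normal contraction $C$ we have
$C\circ\varphi=\Tr(C\circ h)\in D(q)$. By \eqref{eq:dec}, (D2) and
Theorem~\ref{thm:difference},
\begin{align*}
 q(C\circ\varphi)&\leq\Qe(C\circ h)\leq\Qe(h)=q(\varphi),\\
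 q'(C\circ\varphi)&=E(C\circ h)\leq E(h)=q'(\varphi).
\end{align*}

Let $(\varphi_n)$ be Cauchy in the form norm of $q$. By \eqref{eq:H} the
functions $h_n=H_{\varphi_n}$ are Cauchy in the norm of
Lemma~\ref{lem:extended}~(c). Let $h\in D(\Qe)$ be their limit. Then $h_n\to h$
in $\Dt$, so $\varphi_n=\Tr h_n\to\Tr h$ in $L^2(\mu)$. Moreover,
$q(\Tr h-\varphi_n)\leq\Qe(h-h_n)\to0$ by \eqref{eq:dec}. Thus $q$ is closed.

(b): By \eqref{eq:q}, applied to $\QN$, we have $\qDN(\Tr f)=\Qt(f_h)$ for
$f\in D(\QN)$. Therefore
\[
 Q_q(f)=\QN(f)+(q-\qDN)(\Tr f),\qquad f\in D(Q_q).
\]
It follows that $Q_q\geq\QN$ and, as $\Tr$ commutes with normal contractions,
that $Q_q$ is Markovian. Since $m(o)>0$, the space $D(\QN)$ with its form norm
embeds continuously into $\Dt$. Hence $D(\QD)\subseteq D_0$, so $Q_q$ extends
$\QD$. In particular, $Q_q$ is densely defined and $\QD\geq Q_q$.

Let $(f_n)$ be Cauchy in the form norm of $Q_q$. Then it converges to some $f$
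in the form norm of $\QN$, and so $\Tr f_n\to\Tr f$ in $L^2(\mu)$. By the
definition of $Q_q$, the sequence $(\Tr f_n)$ is $q$-Cauchy. As $q$ is closed,
$\Tr f\in D(q)$ and
\[
 Q_q(f-f_n)\leq\QN(f-f_n)+q(\Tr f-\Tr f_n)\longrightarrow0.
\]
Thus $Q_q$ is closed and belongs to $\cD(X)$.

Finally, let $m$ be finite and $p=\Tr Q_q$. By (a), $p\in\cD(\partial X)$ and
$Q_p=Q_q$. If $\varphi\in D(\qDN)$ is bounded, then $h=H_\varphi\in\Dt$ is
bounded by \eqref{eq:H} and so lies in $D(\QN)$. From $h_0=0$ and
$\Tr h=\varphi$ we get, as an identity in $[0,\infty]$,
\[
 p(\varphi)=Q_p(h)=Q_q(h)=q(\varphi).
\]
For general $\varphi\in D(\qDN)$ the truncations $\varphi^{(n)}$ lie in
$D(\qDN)$, by (a) for $\QN$, and converge to $\varphi$ in $L^2(\mu)$. Since $p$
and $q$ are lower semicontinuous and Markovian,
\[
 p(\varphi)=\lim_{n\to\infty}p(\varphi^{(n)})
           =\lim_{n\to\infty}q(\varphi^{(n)})=q(\varphi).
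\]
Outside $D(\qDN)$ both forms are infinite. Hence $p=q$.
\end{proof}

\appendix

\section{Classical potential theory of transient graphs}\label{sec:appendix}

The arguments below are standard, compare \cite{Soa94,KLSW17} and
\cite[Appendix~B]{KLSS19}. They are included so that the case $c\neq0$ can be
checked without adapting proofs from the literature.

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
We start by showing that, for $f,k\in\Dt$ and every normal contraction $C$,
\begin{equation}\label{eq:coset}
 f-k\in D_0\quad\Longrightarrow\quad C\circ f-C\circ k\in D_0.
\end{equation}
Choose $\psi_n\in C_c(X)$ with $\psi_n\to f-k$ in $\Dt$. The functions
$C\circ(k+\psi_n)-C\circ k\in C_c(X)$ are bounded in $\Dt$, so a subsequence
converges weakly to an element of $D_0$. This element equals the pointwise
limit $C\circ f-C\circ k$.

(a): On $D_0$ the norm $\|\cdot\|_o$ is equivalent to $\Qt^{1/2}$. Otherwise
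there would be $f_n\in D_0$ with $f_n(o)=1$ and $\Qt(f_n)\to0$. They would form
a Cauchy sequence in $\Dt$, and its limit would contradict transience. So
$(D_0,\Qt)$ is a Hilbert space, and for $f\in\Dt$ there is a unique
$f_0\in D_0$ with $\Qt(f-f_0,k)=0$ for all $k\in D_0$. By the density of
$C_c(X)$ in $D_0$, this condition says that $f_h=f-f_0$ is harmonic. Linearity
and the energy identity follow, and $\Qt(f_0)\leq\Qt(f)$ gives continuity. We
also see that $f_h$ is the unique minimizer of $\Qt$ on $f+D_0$.

(b): Let $g\in D_0$ represent evaluation at $o$ in $(D_0,\Qt)$. Then
$\Qt(g,f)=\Qt(g,f_0)=f_0(o)$ for $f\in\Dt$. In particular $g\neq0$, so
$g(o)=\Qt(g)>0$. The function $k=(0\vee g)\wedge g(o)$ lies in $D_0$ by
\eqref{eq:coset}, and
\[
 \Qt(k-g)=\Qt(k)-2k(o)+\Qt(g)=\Qt(k)-\Qt(g)\leq0.
\]
Hence $g=k$.

(c): Let $\alpha>0$. If $f\in\Dt$ and $f\leq\alpha$, then $f_h\wedge\alpha$
lies in $f+D_0$ by \eqref{eq:coset} and has energy at most $\Qt(f_h)$. By the
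uniqueness of the minimizer, $f_h\leq\alpha$.

Now suppose only that $f\in B$ and $\gamma f<\alpha$. The compact set
$A=\{z\in R:f(z)\geq\alpha\}$ does not meet $\hb$, so at each of its points
some function in $D_0\cap B$ is nonzero. By \eqref{eq:coset} and compactness, a
finite sum of absolute values of such functions, suitably scaled, gives
$0\leq k\in D_0\cap B$ with $k\geq f$ on $A$. Then $f-k\leq\alpha$, and hence
$f_h=(f-k)_h\leq\alpha$. We have shown that
\[
 f_h\leq\|(\gamma f)\vee0\|_\infty,\qquad f\in B.
\]
Applying this to $\pm f$, we see that $\gamma f\mapsto f_h(x)$ is a
well-defined positive functional of norm at most $1$ on $\gamma B$. By the
Stone--Weierstrass theorem $\gamma B$ is dense in $C_0(Y)$. Since $B$ is stable
under $|\cdot|$, the functions $\gamma f$ with $0\leq f\in B$ are dense in the
positive cone. The Riesz--Markov theorem now gives existence, uniqueness and
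the bound on the mass of $\mu_x$.

For $0\leq f\in B$ we have $f_h\geq0$, and $\cL f_h(y)=0$ implies
$b(x,y)f_h(x)\leq d(y)f_h(y)$ with $d(y)=\sum_zb(y,z)+c(y)$. Hence
$b(x,y)\mu_x\leq d(y)\mu_y$. Iterating this along a path gives the last
assertion.
\end{proof}

\end{document}
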